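\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The Kunita--It\^o--Wentzell formula from the product rule]{The Kunita--It\^o--Wentzell formula for $k$-forms\\ from the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kunita--It\^o--Wentzell (KIW) formula for $k$-forms of Bethencourt de Le\'on, Holm, Luesink and Takao. For forms that are polynomial in space, the formula follows from It\^o's product rule and the Leibniz rule. Bernstein approximation then gives the general case, because it uses only finitely many point values of the form. The proof needs neither the scalar It\^o--Wentzell formula nor a stochastic Fubini theorem, and it never expands the double Lie derivative of a general form. We also justify the differentiation of the flow equation, on which the formula depends, for Sobolev drifts.
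\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{\bf Aim of this paper.}
In the stochastic fluid models of Holm \cite{Holm}, quantities such as mass and magnetic flux are differential forms carried by a stochastic flow. Bethencourt de Le\'on, Holm, Luesink and Takao \cite{BHLT} established the chain rule for such forms and named it the \emph{Kunita--It\^o--Wentzell (KIW) formula}. Our aim is to prove their theorem by elementary means. With the hypotheses postponed to Section \ref{sec-statement}, it reads as follows.

\begin{theorem*}[KIW formula for $k$-forms, informal statement]
Suppose that a random $k$-form $K$ and a flow $\phi_t$ on $\R^n$ are regular enough in space and satisfy
\[
\diff K=G\,\diff t+\sum_i H_i\circ\diff W^i_t,\qquad
\diff\phi_t=b(t,\phi_t)\,\diff t+\sum_j\xi_j(t,\phi_t)\circ\diff B^j_t .
\]
Then, with $\phi_t^*$ the pull-back and $\cL$ the Lie derivative,
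\[
\diff(\phi_t^*K)=\phi_t^*(G+\cL_bK)\,\diff t+\sum_i\phi_t^*H_i\circ\diff W^i_t+\sum_j\phi_t^*\cL_{\xi_j}K\circ\diff B^j_t .
\]
\end{theorem*}

The proof rests on three observations. First, the deterministic polynomial forms that obey the formula are closed under wedge products. They include the coordinates $y^l$ and their differentials $dy^l$, so they are all the polynomial forms. Second, one more use of the product rule allows the coefficients of the polynomial to be It\^o processes. Third, the Bernstein polynomials of $K$ are of exactly this type, since their coefficients are values of $K$ at fixed points. Dominated convergence finishes the proof.

\subsection*{Background}
We recall the earlier approaches and the origins of the ideas used here.
\smallskip

\paragraph{\bf The scalar formula.}
The case $k=0$ is the classical It\^o--Wentzell formula, which has two standard proofs. One partitions time and identifies the limits of the resulting sums \cite{Kunita81,Kunita90}. The other mollifies in space and interchanges a spatial integral with a stochastic one \cite{Krylov}. Krylov remarks in the introduction to \cite{Krylov} that, for smooth fields, Riemann sums can replace the stochastic Fubini theorem. This is the closest precedent we know for our use of finitely many point values.
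\smallskip

\paragraph{\bf Forms and tensor fields.}
Kunita \cite{Kunita81} treated deterministic tensor fields. Drivas and Holm \cite{DH} treated loop integrals of random one-forms by means of the scalar formula. The proof in \cite{BHLT} follows Krylov's method. It expands the product of a mollifier, the form and $k$ Jacobian factors, checks the hypotheses of the stochastic Fubini theorem, integrates by parts, and matches the limit with a coordinate expression for $\cL_\xi\cL_\xi K$. Bethencourt de Le\'on and Takao later gave a version for irregular transport equations \cite{BT22} and an extension to tensor fields on manifolds \cite{BT23}. Crisan, Holm, Leahy and Nilssen \cite{CHLN} proved a rough path version for smooth coefficients.

One can shorten the argument of \cite{BHLT} by quoting the scalar formula for each component of $K$ and multiplying by the Jacobian factors. That leaves the analytic work inside the quoted result, and the Lie derivatives must still be identified. The proof below treats all degrees at once, including $k=0$. From stochastic calculus it takes only the product rule and the basic properties of It\^o integrals.
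\smallskip

\paragraph{\bf Borrowed ideas.}
Passing from the product rule to polynomials and then to $C^2$ functions is a textbook proof of It\^o's formula \cite[Chapter IV, \S3]{RY}. Checking an identity on functions and their differentials, and extending it by the Leibniz rule, is the usual proof of Cartan's formula. The product rule is also how one passes from lower to higher tensors in \cite{Kunita81,CHLN}. The approximation is Bernstein's \cite{Bernstein}. The convergence of its derivatives is known; see Veretennikov and Veretennikova \cite{VV}, who point out its relevance to It\^o's formula. Our contribution is to combine these devices so that they apply to a \emph{random} form.
\smallskip

\paragraph{\bf Plan of the paper.}$\,$
\begin{enumerate}[$\lozenge$]
\item Section \ref{sec-statement} states the KIW formula in It\^o form, compares the statement with \cite{BHLT}, and deduces the Stratonovich form.
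\item Section \ref{sec-proof} proves the It\^o form.
\item Section \ref{sec-jacobian} proves the equation for the Jacobian of the flow, which \cite{BHLT} obtains by formal differentiation. Two examples show that this step needs a hypothesis, without which the KIW formula itself is false.
\item Section \ref{sec-conclusions} gives a summary.
\end{enumerate}

\section{The Kunita--It\^o--Wentzell formula for $k$-forms}\label{sec-statement}

Let $W=(W^1,\dots,W^M)$ and $B=(B^1,\dots,B^N)$ be Brownian motions with respect to one filtration satisfying the usual conditions. They may be correlated with each other. By the Kunita--Watanabe inequality, $[W^i,B^j]$ has a density in time bounded by $1$. We say that a stochastic equation \emph{holds} if, almost surely, its Lebesgue integrands are in $L^1[0,T]$, its It\^o integrands are in $L^2[0,T]$, and its two sides, in integrated form, agree for all $t\in[0,T]$.

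For a form $\alpha=\sum_I\alpha_I\,dy^I$ on $\R^n$ and a closed cube $Q$, put
\[
\|\alpha\|_{r,Q}=\max_I\max_{|\gamma|\le r}\sup_Q|\partial^\gamma\alpha_I| .
\]
A progressively measurable field $F(t,y)$ is of class $L^pC^r$ if, almost surely, $F(t,\cdot)$ is $C^r$ for every $t$ and $\|F(t,\cdot)\|_{r,Q}\in L^p[0,T]$ for every $Q$. The Lie derivative is
\begin{equation}\label{lie}
\cL_u\alpha=\sum_{l=1}^n\big(u^l\,\partial_l\alpha+du^l\wedge\iota_l\alpha\big),
\end{equation}
where $\partial_l$ acts on the coefficients and $\iota_l$ is contraction with $\partial/\partial y^l$. It obeys the Leibniz rule $\cL_u(\alpha\wedge\beta)=\cL_u\alpha\wedge\beta+\alpha\wedge\cL_u\beta$ at every point, whatever values $u$ and $Du$ take there.

Let $b,\xi_1,\dots,\xi_N$ be Borel time-dependent vector fields with $b(t,\cdot)\in W^{1,1}_{loc}$ and $\xi_j(t,\cdot)\in C^2$ for each $t$. Fix a Borel version of $Db$, and write
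\[
\hat b=b+\frac12\sum_j\xi_j\cdot\nabla\xi_j,\qquad
\cL_j=\cL_{\xi_j},\qquad
\cA=\cL_b+\frac12\sum_j\cL_j\cL_j .
\]
Throughout, $\phi_t$ is an adapted flow of $C^1$-diffeomorphisms of $\R^n$; as usual, this includes continuity of $\phi_t(x)$ and $D\phi_t(x)$ in $(t,x)$. It solves the Stratonovich equation of the introduction in the sense used in \cite{BHLT}, namely that
\begin{equation}\label{flow}
\phi_t(x)=x+\int_0^t\hat b(s,\phi_s(x))\,\diff s+\sum_j\int_0^t\xi_j(s,\phi_s(x))\,\diff B^j_s
\end{equation}
holds for every $x$. We call $x$ a \emph{regular point} if \eqref{flow} may be differentiated at $x$, that is, if the following equation holds for $J_t=D\phi_t(x)$:
\begin{equation}\label{jac}
J_t=\mathrm{Id}+\int_0^tD\hat b(s,\phi_s(x))J_s\,\diff s+\sum_j\int_0^tD\xi_j(s,\phi_s(x))J_s\,\diff B^j_s .
\end{equation}
In an expression such as $\phi_s^*\cL_jK$, all fields are taken at time $s$ and the result is evaluated at $x$.

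\begin{theorem}[KIW formula for $k$-forms: It\^o version]\label{thm-ito}
Let $K\in L^\infty C^2$, $G\in L^1C^0$ and $H_i\in L^2C^1$ be random $k$-forms such that
\begin{equation}\label{K}
K(t,y)=K(0,y)+\int_0^tG(s,y)\,\diff s+\sum_i\int_0^tH_i(s,y)\,\diff W^i_s
\end{equation}
holds for each $y\in\R^n$. Then the following holds at every regular point $x$:
\begin{equation}\label{kiw}
\begin{split}
\phi_t^*K={}&K(0,x)+\int_0^t\phi_s^*G\,\diff s+\sum_i\int_0^t\phi_s^*H_i\,\diff W^i_s
+\int_0^t\phi_s^*\Big(\cL_b+\frac12\sum_j\cL_j\cL_j\Big)K\,\diff s\\
&+\sum_j\int_0^t\phi_s^*\cL_jK\,\diff B^j_s+\sum_{i,j}\int_0^t\phi_s^*\cL_jH_i\,\diff[W^i,B^j]_s .
\end{split}
\end{equation}
\end{theorem}

\begin{proposition}[Regular points]\label{prop-reg}
Put $\Lambda=|D\hat b|+\sum_j|D\xi_j|^2$.
\begin{enumerate}[(i)]
\item If $\Lambda\in L^1([0,T]\times Q)$ for every cube $Q$, then almost every $x$ is regular.
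\item If $b(t,\cdot)\in C^1$ for each $t$, with $Db$ its classical derivative, and $\sup_Q\Lambda(t,\cdot)\in L^1[0,T]$ for every cube $Q$, then every $x$ is regular.
\end{enumerate}
\end{proposition}

\begin{remark}[Comparison with the original statement]\label{rem-compare}
Theorem \ref{thm-ito} is \cite[Theorem 3.1]{BHLT} with less required of $G$ and $H_i$, which are $C^2$-valued semimartingales there. The $\cL_b$ and $\cL_j\cL_j$ terms may be integrated separately, as in \cite{BHLT}, whenever the separate integrals exist.

Regularity of $x$ is not listed in that theorem, but it is used in Step 1 of its proof, where \eqref{jac} is written down and the integrability of $\Lambda(s,\phi_s(x))$ in time is imposed. No proof can avoid it, because \emph{the rows of \eqref{jac} are the cases $K=dy^l$ of \eqref{kiw}}. Thus Theorem \ref{thm-ito} covers every flow and every point for which the conclusion of \cite{BHLT} is true. The examples in Section \ref{sec-jacobian} show that points which are not regular do occur.
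\end{remark}

As in \cite[Theorem 3.3]{BHLT}, the Stratonovich version is a corollary. Since $\xi_j$ is only measurable in time, an integrand containing it need not be a semimartingale. We read such integrals by the same rule that gives \eqref{flow}. Namely, if $Y_t=f(t,S_t)$, where $S$ is a continuous semimartingale and $f$ is deterministic and $C^1$ in its second argument, then
\begin{equation}\label{conv}
Y\circ\diff B^j=Y\,\diff B^j+\tfrac12\,\diff[Y,B^j],\qquad \diff[Y,B^j]=Df(t,S_t)\,\diff[S,B^j].
\end{equation}
Below, $S_t=(\phi_t,J_t,K(t,\phi_t),DK(t,\phi_t))$. For time-independent $\xi_j\in C^3$, this is the ordinary Stratonovich integral, by It\^o's formula.

\begin{theorem}[KIW formula for $k$-forms: Stratonovich version]\label{thm-strat}
Let $K\in L^\infty C^3$, $G\in L^1C^1$ and $\xi_j\in L^\infty C^3$. Let each $H_i$ satisfy the hypotheses placed on $K$ in Theorem \ref{thm-ito}, with $\diff H_i=g_i\,\diff t+\sum_qh_{iq}\,\diff N^{iq}$ for finitely many Brownian motions $N^{iq}$. If $\diff K=G\,\diff t+\sum_iH_i\circ\diff W^i$ for each $y$, then at every regular point
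\begin{equation}\label{kiw-strat}
\phi_t^*K=K(0,x)+\int_0^t\phi_s^*(G+\cL_bK)\,\diff s+\sum_i\int_0^t\phi_s^*H_i\circ\diff W^i_s+\sum_j\int_0^t\phi_s^*\cL_jK\circ\diff B^j_s .
\end{equation}
\end{theorem}

\begin{proof}
The form $K$ satisfies \eqref{K} with drift $\tilde G=G+\frac12\sum_{i,q}h_{iq}\,\diff[N^{iq},W^i]/\diff t$, which is of class $L^1C^1$. By dominated convergence and Lemma \ref{lem-tools}(b) below, we may pass to the limit in the difference quotients of this equation. Hence $\partial_lK$ satisfies \eqref{K} with coefficients $\partial_l\tilde G$ and $\partial_lH_i$. Theorem \ref{thm-ito} therefore applies to $K$, $\partial_lK$, $\iota_lK$, $H_i$ and their components. In particular $S$ is a semimartingale. Reading off the martingale parts gives, for $\cD=\partial_l$ and $\cD=\iota_l$,
\begin{align}
\diff[\phi^*H_i,W^i]&=\sum_q\phi_t^*h_{iq}\,\diff[N^{iq},W^i]+\sum_j\phi_t^*\cL_jH_i\,\diff[W^i,B^j],\label{br1}\\
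\diff[\phi^*\cD K,B^j]&=\phi_t^*\cL_j\cD K\,\diff t+\sum_i\phi_t^*\cD H_i\,\diff[W^i,B^j].\label{br2}
\end{align}
By \eqref{flow}, \eqref{jac} and \eqref{conv}, we also have $\diff[\phi^*\alpha,B^j]=\phi_t^*\cL_j\alpha\,\diff t$ for $\alpha=\xi_j^l$ and $\alpha=d\xi_j^l$. Both $\diff[\,\cdot\,,B^j]$ and $\cL_j$ obey the Leibniz rule, so \eqref{lie} extends \eqref{br2} to $\cD=\cL_j$. Now sum \eqref{br1} over $i$ and this last case of \eqref{br2} over $j$. Half of the total, which is the Stratonovich correction in \eqref{kiw-strat}, equals
\[
\phi_t^*\Big(\tilde G-G+\frac12\sum_j\cL_j\cL_jK\Big)\diff t+\sum_{i,j}\phi_t^*\cL_jH_i\,\diff[W^i,B^j].
\]
Each term is integrable, since $\xi_j,K\in L^\infty C^3$. So \eqref{kiw-strat} is \eqref{kiw} with drift $\tilde G$.
\end{proof}

\section{Proof of the KIW theorem}\label{sec-proof}

We need two standard facts about It\^o integrals and one about polynomials.

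\begin{lemma}[Product rule and continuity of the It\^o integral]\label{lem-tools}$\,$
\begin{enumerate}[(a)]
\item Continuous semimartingales $X,Y$ satisfy $\diff(XY)=X\,\diff Y+Y\,\diff X+\diff[X,Y]$.
\item If $f_m$ are progressively measurable, almost surely in $L^2[0,T]$, and $\int_0^T|f_m|^2\,\diff s\to0$ in probability, then their It\^o integrals against a Brownian motion tend to $0$ uniformly on $[0,T]$ in probability.
\end{enumerate}
\end{lemma}

These are \cite[Proposition IV.3.1]{RY} and \cite[Proposition 3.2.26]{KS}. The next lemma is also known (see \cite{VV}), but we include its proof.

\begin{lemma}[Bernstein polynomials]\label{lem-bern}
Let $Q$ be a closed cube. For each $m\ge2$ there are finitely many points $y_a\in Q$ and polynomials $p_a$ such that the operators $P_mf=\sum_af(y_a)\,p_a$ satisfy
\[
\|P_mf\|_{r,Q}\le\|f\|_{r,Q},\qquad\lim_{m\to\infty}\|P_mf-f\|_{r,Q}=0
\]
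for $r=0,1,2$ and all $f\in C^r(\R^n)$.
\end{lemma}

\begin{proof}
We treat each derivative $\partial^\gamma$, $|\gamma|\le r$, separately, so we may take $Q=[0,1]^n$. Set $P_mf(y)=\E f(X/m)$, where the coordinates $X^l$ are independent and binomial with parameters $(m,y^l)$. In one variable, if $X_\nu$ is binomial with parameters $(\nu,y)$ and $U$ is independent and uniform on $[0,1]$, differentiation of the binomial weights gives
\[
\frac{d}{dy}\,\E g(X_\nu)=\nu\,\E\big[g(X_{\nu-1}+1)-g(X_{\nu-1})\big]=\nu\,\E g'(X_{\nu-1}+U).
\]
Applying this $\gamma_l$ times in the $l$-th variable, we find
\[
\partial^\gamma P_mf(y)=c_m\,\E(\partial^\gamma f)(Z),\qquad c_m\in\{1,1-1/m\}.
\]
Here $Z^l$ is the average of $m$ independent variables, of which $\gamma_l$ are uniform on $[0,1]$ and the others are Bernoulli with mean $y^l$. Since $Z\in Q$, the bound follows. Moreover $Z^l$ has mean within $2/m$ of $y^l$ and variance at most $1/(4m)$. Chebyshev's inequality and the uniform continuity of $\partial^\gamma f$ on $Q$ give uniform convergence.
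\end{proof}

\subsection{Proof of Theorem \ref{thm-ito}}
Fix a regular point $x$. The map $\alpha\mapsto\phi_t^*\alpha$, evaluated at $x$, takes values in the finite-dimensional exterior algebra of $(\R^n)^*$. It is linear, preserves wedge products, and depends on $\alpha$ only through its value at $\phi_t(x)$.
\smallskip

{\bf Step 1: Polynomial forms.}
We claim that for every deterministic, time-independent form $\alpha$ with polynomial coefficients, of any degree, the equation
\begin{equation}\label{poly}
\diff(\phi_t^*\alpha)=\phi_t^*\cA\alpha\,\diff t+\sum_j\phi_t^*\cL_j\alpha\,\diff B^j_t
\end{equation}
holds. This is trivial for $\alpha=1$. Since
\[
\cL_jy^l=\xi_j^l,\qquad\cA y^l=\hat b^l,\qquad\cL_j\,dy^l=d\xi_j^l,\qquad\cA\,dy^l=d\hat b^l,
\]
it is \eqref{flow} for $\alpha=y^l$ and \eqref{jac} for $\alpha=dy^l$. Suppose that it holds for $\alpha$ and $\beta$. The product rule gives
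\[
\diff\big(\phi_t^*(\alpha\wedge\beta)\big)
=\phi_t^*\Big(\cA\alpha\wedge\beta+\alpha\wedge\cA\beta+\sum_j\cL_j\alpha\wedge\cL_j\beta\Big)\diff t
+\sum_j\phi_t^*\big(\cL_j\alpha\wedge\beta+\alpha\wedge\cL_j\beta\big)\diff B^j_t .
\]
The integrals exist because $\phi_t^*\alpha$ and $\phi_t^*\beta$ are continuous and a product of two $L^2$ functions is in $L^1$. By the Leibniz rule, the two expressions in parentheses are $\cA(\alpha\wedge\beta)$ and $\cL_j(\alpha\wedge\beta)$. So \eqref{poly} holds for $\alpha\wedge\beta$, and the claim follows by linearity.
\smallskip

{\bf Step 2: Random coefficients.}
Let $\alpha$ be a polynomial $k$-form, and let $\kappa$ be a real process with $\diff\kappa=g\,\diff t+\sum_ih_i\,\diff W^i$. The product rule and \eqref{poly} give
\[
\diff(\kappa\,\phi_t^*\alpha)=\phi_t^*\alpha\,\diff\kappa+\kappa\,\phi_t^*\cA\alpha\,\diff t+\sum_j\kappa\,\phi_t^*\cL_j\alpha\,\diff B^j_t+\sum_{i,j}h_i\,\phi_t^*\cL_j\alpha\,\diff[W^i,B^j]_t .
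\]
As $\kappa$, $g$ and $h_i$ are constant in space, this is \eqref{kiw} for the triple $(\kappa\alpha,g\alpha,h_i\alpha)$.

Now fix a cube $Q$ centred at $x$, and let $P_m$ act on each coefficient of a form, so that
\[
P_mK(t,\cdot)=\sum_{a,I}K_I(t,y_a)\;p_a\,dy^I .
\]
By \eqref{K} at the points $y_a$, this is a finite sum of forms $\kappa\alpha$ of the kind just treated. Hence \eqref{kiw} holds for the triple $(P_mK,P_mG,P_mH_i)$.
\smallskip

{\bf Step 3: The limit.}
Let $\tau$ be the minimum of $T$ and the first time at which $\phi_t(x)$ meets $\partial Q$. Let $\cD$ be one of the differential operators $\mathrm{id}$, $\cL_j$, $\cA$, and let $r=0,1,2$ respectively. The value of $\cD\alpha$ at a point is unchanged if the $k$-form $\alpha\in C^r$ is replaced by its Taylor polynomial of order $r$ at that point. For a point of $Q$, this polynomial is a linear combination of the finitely many monomial $k$-forms $\mu=y^\gamma dy^I$, $|\gamma|\le2$, with coefficients bounded by $C_Q\|\alpha\|_{r,Q}$. Therefore
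\begin{equation}\label{bound}
|\phi_s^*\cD\alpha|\le w_\cD(s)\,\|\alpha\|_{r,Q}\quad\text{for }s\le\tau,\qquad\text{where }w_\cD(s)=C_Q\sum_\mu|\phi_s^*\cD\mu| .
\end{equation}
By Step 1, almost surely $w_{\mathrm{id}}\in L^\infty$, $w_{\cL_j}\in L^2$ and $w_\cA\in L^1$ on $[0,T]$. Each of the five kinds of integrand in \eqref{kiw} has the form $\phi_s^*\cD F$, and the two factors in its bound are integrable as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
\cD F& G&H_i&\cA K&\cL_jK&\cL_jH_i\\
\text{integrator}&\diff s&\diff W^i&\diff s&\diff B^j&\diff[W^i,B^j]\\ \hline
w_\cD&L^\infty&L^\infty&L^1&L^2&L^2\\
\|F\|_{r,Q}&L^1&L^2&L^\infty&L^\infty&L^2\\
\text{product}&L^1&L^2&L^1&L^2&L^1
\end{array}
\]
Thus all the integrals in \eqref{kiw} exist on $[0,\tau]$.

Next apply \eqref{bound} to $P_mF-F$. By Lemma \ref{lem-bern}, $\|P_mF-F\|_{r,Q}$ tends to $0$ for each $s$ and is at most $2\|F\|_{r,Q}$. By dominated convergence, $\phi_s^*\cD P_mF\to\phi_s^*\cD F$ on $[0,\tau]$, almost surely, in the space shown in the last row. With Lemma \ref{lem-tools}(b), it follows that the right-hand side of \eqref{kiw} for $(P_mK,P_mG,P_mH_i)$ converges to that for $(K,G,H_i)$, uniformly on $[0,\tau]$ in probability. Along a subsequence the convergence is almost sure. On the left-hand side, $\phi_t^*P_mK\to\phi_t^*K$ for every $t\le\tau$. Hence \eqref{kiw} holds on $[0,\tau]$.

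Finally, let $Q$ increase to $\R^n$ along a sequence. The path $\phi_t(x)$ is continuous, so almost surely $\tau=T$ for all large $Q$. \qed

\begin{remark}
In degree $k$, regularity of $x$ is needed only to obtain \eqref{poly} for the constant forms $dy^I$ of that degree. In particular, for $k=0$ the formula holds at every $x$.
\end{remark}

\begin{remark}[Vector and tensor fields]
The same proof, with $\otimes$ in place of $\wedge$, gives \eqref{kiw} for all tensor fields on $\R^n$; compare \cite{BT23}. The only new generators in Step 1 are the constant vector fields $e_l$. For these,
\[
\phi_t^*e_l=J_t^{-1}e_l,\qquad\cL_je_l=-D\xi_j\,e_l,\qquad\cA e_l=\Big(\sum_j(D\xi_j)^2-D\hat b\Big)e_l,
\]
so \eqref{poly} is the equation for $J_t^{-1}$ that It\^o's formula yields from \eqref{jac}.
\end{remark}

\section{Differentiation of the flow equation}\label{sec-jacobian}

This section concerns the flow alone and does not use Theorem \ref{thm-ito}.

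\subsection{Proof of Proposition \ref{prop-reg}}
Let $e$ be a coordinate vector and write $\delta_hf(x)=(f(x+he)-f(x))/h$. By \eqref{flow},
\begin{equation}\label{quot}
\delta_h\phi_t(x)=e+\int_0^t\delta_h\big(\hat b(s,\phi_s)\big)(x)\,\diff s+\sum_j\int_0^t\delta_h\big(\xi_j(s,\phi_s)\big)(x)\,\diff B^j_s .
\end{equation}
The left-hand side tends to $J_te$ as $h\to0$. Let $(u,p)$ be $(\hat b,1)$ or one of the pairs $(\xi_j,2)$, and put
\[
f_s=u(s,\phi_s),\qquad f'_s=Du(s,\phi_s)\,D\phi_s\,e .
\]
By Lemma \ref{lem-tools}(b), equation \eqref{quot} yields \eqref{jac} in the limit provided that, along some deterministic sequence $h\to0$ and for all the finitely many choices of $e$ and $(u,p)$,
\begin{equation}\label{goal}
\delta_hf_\cdot(x)\to f'_\cdot(x)\quad\text{in }L^p[0,T],\text{ almost surely.}
\end{equation}
In case (ii), this follows at every $x$ from the mean value inequality and dominated convergence.

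In case (i), we use that composition with a $C^1$-diffeomorphism preserves $W^{1,1}_{loc}$ and obeys the chain rule \cite[Proposition 9.6]{Brezis}. Thus $f'_s$ is the weak derivative of $f_s$ along $e$, and
\[
\delta_hf_s(x)=\int_0^1f'_s(x+\theta he)\,\diff\theta\quad\text{for almost every }x.
\]
Almost surely $\phi$, $D\phi$ and $1/\det D\phi$ are bounded on $[0,T]\times Q$ for each cube $Q$. The change of variables $y=\phi_s(x)$ and the hypothesis on $\Lambda$ therefore give $f'\in L^p([0,T]\times Q)$ for each $Q$. By continuity of translations, $\delta_hf\to f'$ in $L^p([0,T]\times Q)$ almost surely. Consequently $\int_0^T|\delta_hf_s(x)-f'_s(x)|^p\,\diff s$ tends to $0$ in measure on $Q\times\Omega$, and hence almost everywhere along a sequence $h\to0$. By the ordinary Fubini theorem, \eqref{goal} is true for almost every $x\in Q$. \qed
\medskip

In the following two examples $n=1$ and there is no noise, so \eqref{kiw} for $K=dy$ would make $t\mapsto D\phi_t(x)$ absolutely continuous. Both flows satisfy all the hypotheses listed in \cite[Theorem 3.1]{BHLT}.
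\smallskip

\paragraph{\bf Example: Some integrability of $Db$ in time is needed.}
Let $T=1/2$, $\phi_0(x)=x$ and
\[
\phi_t(x)=x+t^2\sin(x/t),\qquad t>0.
\]
These are smooth diffeomorphisms, and $D\phi_t(x)=1+t\cos(x/t)$ extends continuously to $t=0$. Define $b(t,\phi_t(x))=\partial_t\phi_t(x)$ for $t>0$, and $b(0,\cdot)=0$. Then $b(t,\cdot)$ is smooth, $|b(t,\phi_t(x))|\le1+|x|$, and \eqref{flow} holds. But $t\cos(x/t)$ has infinite variation for $x\ne0$, so no point $x\neq0$ is regular.
\smallskip

\paragraph{\bf Example: Integrability along every trajectory is not enough.}
Let $T=1$, and let $c$ be the Cantor function, extended by $0$ to negative arguments. Put
\[
v(t,y)=\int_0^1c(t-\theta y^2)\,\diff\theta,\qquad\phi_t(x)=x+\int_0^xv(t,y)\,\diff y .
\]
Then $\phi_0(x)=x$, and $D\phi=1+v$ is continuous with values in $[1,2]$. For $y\ne0$ we have
\[
\partial_tv(t,y)=g(t,y):=\frac{c(t)-c(t-y^2)}{y^2}\ge0,\qquad\int_0^1g(t,y)\,\diff t\le1 .
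\]
Set $g(t,0)=0$. For $t$ outside the Cantor set, $g(t,\cdot)$ vanishes near $0$ and is continuous. For such $t$ define $b(t,\phi_t(x))=\int_0^xg(t,y)\,\diff y$, and for the remaining $t$ set $b(t,\cdot)=0$. Then $b(t,\cdot)\in C^1$, and \eqref{flow} holds by Tonelli's theorem.

Moreover $|Db(t,\phi_t(x))|\le g(t,x)$. So the integrability condition imposed in the proof in \cite{BHLT} is met at every $x$, and the hypothesis of Proposition \ref{prop-reg}(i) is met too. Nevertheless $D\phi_t(0)=1+c(t)$, while $\phi_t(0)=0$ and $Db(t,0)=0$. At $x=0$, formula \eqref{kiw} for $K=dy$ would therefore read $1+c(t)=1$. In particular, ``almost every'' cannot be replaced by ``every'' in Proposition \ref{prop-reg}(i).

\section{Conclusions and outlook}\label{sec-conclusions}

The preceding sections show the following.
\begin{itemize}
\item The KIW formula for a general random $k$-form follows from its special cases $K=y^l$ and $K=dy^l$, by two uses of the product rule and one passage to the limit.
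\item These special cases are the flow equation and its spatial derivative. Under the integrability conditions of Proposition \ref{prop-reg}, the latter holds almost everywhere for Sobolev drifts and everywhere for $C^1$ drifts.
\end{itemize}
Steps 1 and 2 are essentially algebraic. It is therefore natural to ask whether the method also shortens the corresponding chain rules for flows with jumps and for rough flows. We have not pursued this here.

\end{document}
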